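\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\newcommand{\tp}{\mathbin{\top}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Weak mixing and admissibility for locally compact quantum groups}
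\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all implications among Viselter's conditions for weak mixing and strict weak mixing of unitary co-representations of locally compact quantum groups. The conditions in each of the two families are equivalent, with no amenability assumption. The families coincide for amenable quantum groups, but not in general. We construct a co-amenable locally compact quantum group that has, in every dimension $n\ge2$, an irreducible unitary co-representation whose transpose is not invertible. This disproves the Admissibility Conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Weak mixing of a unitary representation $\pi$ of a locally compact group can be recognized in three ways: finitely many coefficients of $\pi$ can always be made simultaneously small; $\overline\pi\otimes\pi$ is ergodic; $\pi$ has no nonzero finite-dimensional sub-representation. Viselter \cite{V} carried these conditions over to locally compact quantum groups (LCQGs). The scaling group splits them into two families. The family of \emph{weak mixing} conditions includes the absence of \emph{admissible} finite-dimensional sub-representations, namely those whose transposed matrix is invertible. The family of \emph{strict weak mixing} conditions includes the absence of all finite-dimensional sub-representations.

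The main result of \cite{V} shows that the conditions within each family are equivalent if the quantum group is amenable or has trivial scaling group. For general LCQGs it leaves three implications undecided. Two of them would lead from the absence of sub-representations to the smallness of coefficients. It also leaves open whether the two families differ at all.

The last question is the \emph{Admissibility Conjecture}, according to which every finite-dimensional unitary co-representation of an LCQG is admissible. It is implicit in So\l tan's work on the quantum Bohr compactification \cite{So}, and was formulated by Daws \cite[Conjecture 7.2]{Da}. It holds for Kac algebras and for discrete quantum groups \cite{So,Da}. The strongest result known to us is due to Das, Daws and Salmi \cite{DDS}, who proved it for unimodular LCQGs and for certain bicrossed products. Its analogue for quantum semigroups fails by an example of Woronowicz \cite[Example 4.1]{Wa}.

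We settle all of these questions in Theorem \ref{thm:main}. The three missing implications hold for every LCQG. The two families coincide when the quantum group is amenable. In general they are different, so the Admissibility Conjecture is false.

For the positive part we replace invariant means by a maximum principle for compact harmonic operators, of a kind familiar from quantum Markov chains. The counterexample uses the fact that $\SU(2)$ and $\SU_q(2)$ have the same fusion rules. Their discrete duals therefore act on the same von Neumann algebra, and so does the free product of these duals. From this action we build an LCQG containing $\SU(2)$ as an open subgroup. The $n$-dimensional irreducible representations of $\SU(2)$ and $\SU_q(2)$ can be glued to a co-representation of this LCQG, and admissibility would force their quantum dimensions to agree.

The construction is a relative of the bicrossed product of Kac, Takesaki, and Vaes and Vainerman \cite{VV}, in which only one of the two factors is a quantum subgroup. Its algebraic precursors are Schauenburg's Hopf bimodule construction \cite{Sch} and the partial duals of \cite{BLS,Li}. We were also guided by the reconstruction of LCQGs from categories of bimodules due to Rollier and Vaes \cite{RV,Ro}. No results from these papers are needed, as we construct the Haar weights directly.

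Section \ref{sec:cond} contains the main theorem and the proof of its positive parts. Section \ref{sec:ex} is devoted to the counterexample. Consequences are drawn in Section \ref{sec:app}, and Section \ref{sec:open} records a question that we have not settled.

\section{Preliminaries}

We use the conventions of \cite{V}. An LCQG $\G$ is a von Neumann algebra $L^\infty(\G)$ with a co-multiplication $\Delta$, admitting a left-invariant and a right-invariant normal semi-finite faithful (n.s.f.) weight \cite{KV}. Its unitary antipode is $R$ and its scaling group is $\tau$. The predual $L^1(\G)$ has the product $\omega_1*\omega_2=(\omega_1\otimes\omega_2)\Delta$. We call $\G$ amenable if $L^\infty(\G)$ has a two-sided invariant mean, and co-amenable if $L^1(\G)$ has a bounded left approximate identity; see \cite{BT}.

A co-representation on a Hilbert space $\cH$ is an operator $U\in B(\cH)\vt L^\infty(\G)$ with $(\id\otimes\Delta)(U)=U_{12}U_{13}$. Its coefficients are
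\[
U_{\zeta,\eta}:=(\omega_{\zeta,\eta}\otimes\id)(U),\qquad\text{where }\omega_{\zeta,\eta}(x)=\langle x\zeta,\eta\rangle .
\]
We write $V\tp U:=V_{13}U_{23}$ and $\zeta^*:=\langle\cdot,\zeta\rangle$. The symbols $\Tr$, $\tr$ and $\|\cdot\|_2$ denote the trace, the normalized trace on matrices, and the Hilbert--Schmidt norm.

The following facts are taken from \cite[Section 1, Subsection 2.1 and Lemma A.4]{V}.
\begin{itemize}
\item[(P1)] Let $U$ be a unitary co-representation. If a closed subspace is invariant under all $(\id\otimes\mu)(U)$, $\mu\in L^1(\G)$, then its projection commutes with $U$.
\item[(P2)] A finite-dimensional unitary co-representation $u$ is \emph{admissible} if its transpose $u^{\mathrm t}$ is invertible. This holds if and only if $(\id\otimes\tau_{-i/2})(u)$ is invertible, and if and only if all coefficients of $u$ lie in $D(\tau_{i/2})$. In that case the coefficients generate a $C^*$-algebraic compact quantum group.
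\item[(P3)] If $x_\iota\to x$ weakly, $x_\iota\in D(\tau_{i/2})$ and $\|\tau_{i/2}(x_\iota)\|\le C$, then $x\in D(\tau_{i/2})$ and $\|\tau_{i/2}(x)\|\le C$.
\end{itemize}

\section{Conditions for weak mixing}\label{sec:cond}

\subsection{The two families}

Let $U,V$ be unitary co-representations of $\G$ on $\cH,\cK$, and fix an anti-unitary $\cJ:\cH\to\cJ\cH$. The conjugate co-representation $\overline U$ and the formal object $U'=(\id\otimes\tau_{-i/2})(U)$ have the coefficients
\begin{equation}\label{eq:coef}
\overline U_{\cJ\zeta,\cJ\eta}=R(U_{\eta,\zeta}),\qquad
U'_{\zeta,\eta}=\tau_{-i/2}(U_{\zeta,\eta})=R(U_{\eta,\zeta})^* .
\end{equation}
By \cite[Lemma 2.7]{V}, a vector $\Xi\in\cK\otimes\cH$ is invariant under $V\tp U'$ exactly when
\begin{equation}\label{eq:inv}
U'_{(\zeta^*\otimes1)\Xi,\,\xi}=\bigl(V_{\zeta,\,(1\otimes\xi^*)\Xi}\bigr)^*\qquad(\zeta\in\cK,\ \xi\in\cH).
\end{equation}
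Two vectors of $\cK\otimes\cH$ are \emph{matched} if contracting them against the same vector of either factor always gives two vectors that have a real inner product and vanish simultaneously.

Call a family $\zeta_1,\dots,\zeta_n\in\cH$ \emph{tame} if all $\cJ\zeta_i\otimes\zeta_i$ lie in a closed subspace $\mathcal F$ whose projection $p_{\mathcal F}$ has the following property: the operator
\[
Z_{\mathcal F}:=\overline U_{13}\,(\id\otimes\id\otimes\tau_{-i/2})\bigl(U_{23}(p_{\mathcal F}\otimes1)\bigr)
\]
is defined and is a bounded co-representation commuting with $p_{\mathcal F}\otimes1$. In \cite{V} this is written $\mathcal F\in\mathcal{BR}(\overline U\tp U')$. Given $\zeta_1,\dots,\zeta_n$ and $\e>0$, consider two statements.
\begin{itemize}
\item[(A)] Some normal state $\omega$ satisfies $\omega(|U_{\zeta_i,\zeta_j}|)\le\e$ for all $i,j$.
\item[(B)] For some $i,j$ and some $\mu_1,\mu_2\in L^1(\G)$ of norm one, the coefficient $y$ of $U$ at the vectors $(\id\otimes\mu_1)(U^*)\zeta_i$ and $(\id\otimes\mu_2)(U^*)\zeta_j$ either lies outside $D(\tau_{i/2})$ or satisfies $\|\tau_{i/2}(y)\|>\e^{-1}$.
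\end{itemize}

\begin{defn}[{\cite[Definitions 2.9 and 2.10]{V}}]
The \emph{weak mixing} conditions are the following.
\begin{description}
\item[(WM)] For every tame family and every $\e>0$, (A) or (B) holds.
\item[(PSE)] There is no matched pair of nonzero vectors, one invariant under $V\tp U$ and the other under $V\tp U'$.
\item[(PEB)] There is no nonzero $\Xi$ invariant under $V\tp U'$ such that $U_{(\zeta^*\otimes1)\Xi,(\xi^*\otimes1)\Xi}\in D(\tau_{i/2})$ for all $\zeta,\xi\in\cK$.
\item[(NCAP)] $U$ has no nonzero admissible finite-dimensional sub-representation.
\end{description}
The \emph{strict weak mixing} conditions are the following.
\begin{description}
\item[(sWM)] For every tame family and every $\e>0$, (A) holds.
\item[(PE)] $V\tp U'$ has no nonzero invariant vector.
\item[(NFDS)] $U$ has no nonzero finite-dimensional sub-representation.
\end{description}
Suppose that $m$ is a right-invariant mean for $\G$. Condition \textbf{(sWMa)} says that $m(|U_{\zeta_i,\zeta_j}|)=0$ for every tame family and all $i,j$. Condition \textbf{(WMa)} says that every tame family satisfies either these equalities or (B) for all $\e>0$.
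\end{defn}

We will use the following parts of Viselter's theorem.

\begin{thm}[{\cite[Theorem 2.11]{V}}]\label{thm:V}\leavevmode
\begin{enumerate}
\item Each of {\rm(PSE)} and {\rm(PEB)}, for $V=\overline U$ or for all $V$, is equivalent to {\rm(NCAP)}, and {\rm(WM)} implies {\rm(NCAP)}.
\item {\rm(sWM)} $\Rightarrow$ {\rm(NFDS)} $\Rightarrow$ {\rm(PE)} for all $V$ $\Rightarrow$ {\rm(PE)} for $V=\overline U$.
\item If $\G$ is amenable, then {\rm(WMa)} $\Leftrightarrow$ {\rm(NCAP)} and {\rm(sWMa)} $\Leftrightarrow$ {\rm(NFDS)}.
\end{enumerate}
\end{thm}

Here is our main result.

\begin{thm}\label{thm:main}
Let $U$ be a unitary co-representation of an LCQG $\G$.
\begin{enumerate}
\item The conditions {\rm(WM)}, {\rm(NCAP)}, {\rm(PSE)} and {\rm(PEB)} are equivalent. The last two may be taken for $V=\overline U$ or for all $V$.
\item The conditions {\rm(sWM)}, {\rm(NFDS)} and {\rm(PE)} are equivalent. The last may be taken for $V=\overline U$ or for all $V$.
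\item The conditions in {\rm(2)} imply those in {\rm(1)}. If $\G$ is amenable, then all of them are equivalent to one another, to {\rm(WMa)} and to {\rm(sWMa)}.
\item There is a second countable, co-amenable LCQG that has, for every $n\ge2$, an irreducible non-admissible unitary co-representation of dimension $n$. These co-representations satisfy all conditions in {\rm(1)} and none in {\rm(2)}.
\end{enumerate}
\end{thm}

\begin{rem}
One-dimensional unitary co-representations are always admissible, so the range of $n$ in (4) is optimal. The quantum group in (4) is not amenable, by (3), and not unimodular, by \cite{DDS}.
\end{rem}

Parts (1)--(3) are proved in the next two subsections, and part (4) in Section \ref{sec:ex}.

\subsection{A maximum principle}

For a normal state $\omega$ of $L^\infty(\G)$, let $s(\omega)$ be its support, and put
\[
\Phi_\omega(x):=(\id\otimes\omega)\bigl(U^*(x\otimes1)U\bigr)\qquad(x\in B(\cH)).
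\]
These maps are normal, unital and completely positive, and $\Phi_{\omega_1*\omega_2}=\Phi_{\omega_2}\Phi_{\omega_1}$. Given $\zeta_1,\dots,\zeta_n\in\cH$, set $a:=\sum_i\langle\cdot,\zeta_i\rangle\zeta_i$. Then $\langle\Phi_\omega(a)\xi,\eta\rangle=\sum_i\omega(U_{\eta,\zeta_i}^*U_{\xi,\zeta_i})$, and therefore
\begin{gather}
\Tr(a\Phi_\omega(a))=\sum_{i,j}\omega\bigl(|U_{\zeta_i,\zeta_j}|^2\bigr),\label{eq:trace}\\
\Phi_\omega(a)\xi=\sum_i(\id\otimes\mu_i)(U^*)\zeta_i,\qquad\text{where }\mu_i:=\omega(\,\cdot\,U_{\xi,\zeta_i}).\label{eq:range}
\end{gather}

\begin{lem}\label{lem:tame}
If $\zeta_1,\dots,\zeta_n$ is tame, then $\sup_\omega\|\Phi_\omega(a)\|_2<\infty$.
\end{lem}

\begin{proof}
Let $\zeta$ be one of the $\zeta_i$. By the definition of $Z_{\mathcal F}$ (see \cite[Remark 2.16]{V}) and by \eqref{eq:coef},
\[
\bigl\langle(\id\otimes\id\otimes(\omega\circ R))(Z_{\mathcal F})(\cJ\zeta\otimes\zeta),\,\cJ\xi\otimes\eta\bigr\rangle
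=(\omega\circ R)\bigl(\overline U_{\cJ\zeta,\cJ\xi}U'_{\zeta,\eta}\bigr)
=\omega(U_{\eta,\zeta}^*U_{\xi,\zeta}).
\]
Letting $\xi,\eta$ run through an orthonormal basis gives $\|\Phi_\omega(a)\|_2\le\|Z_{\mathcal F}\|\sum_i\|\zeta_i\|^2$.
\end{proof}

\begin{prop}\label{prop:max}
Let $a\ge0$ have finite rank, and let $\delta>0$. Assume that
\begin{enumerate}
\item[(i)] $\Tr(a\Phi_\omega(a))\ge\delta$ for every normal state $\omega$;
\item[(ii)] there is a convex set $\mathcal S$ of normal states, whose supports have supremum $1$, such that $C:=\sup\{\|\Phi_\omega^k(a)\|_2:\omega\in\mathcal S,\ k\ge1\}$ is finite.
\end{enumerate}
Let $\mathcal D$ be the closed convex hull of the vectors $\Phi_\omega(a)\xi$, where $\omega$ is a normal state and $\|\xi\|\le1$. Then $U$ has a nonzero finite-dimensional invariant subspace consisting of multiples of vectors in $\mathcal D$.
\end{prop}

\begin{proof}
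Fix $\omega\in\mathcal S$. Each mean $k^{-1}\sum_{j=1}^k\Phi_\omega^j(a)$ equals $\Phi_{\omega'}(a)$ for a normal state $\omega'$. Let $T$ be a weak cluster point of these means in the Hilbert--Schmidt class. Then
\[
T\ge0,\qquad\|T\|_2\le C,\qquad\Phi_\omega(T)=T,\qquad\Tr(aT)\ge\delta .
\]
Hence $t:=\|T\|\ge\kappa:=\delta/\Tr(a)$. Let $e=e_\omega$ be the projection onto $\ker(t-T)$. It is nonzero and has rank at most $C^2/\kappa^2$. The operator $T$ maps the unit ball into the weakly closed set $\mathcal D$. So $\mathcal D$ contains every vector of $e\cH$ of norm at most $\kappa$.

Since $T$ is compact, $t-T$ dominates a positive multiple of $1-e$. As $e\Phi_\omega(t-T)e=e(t-T)e=0$, it follows that $e\Phi_\omega(1-e)e=0$. This means that
\begin{equation}\label{eq:sub}
((1-e)\otimes1)\,U\,(e\otimes s(\omega))=0 .
\end{equation}
In particular $e\Phi_\omega(x)e=e\Phi_\omega(exe)e$ for all $x$. By induction, $\|e\Phi_\omega^k(a)e\|\le\|eae\|$, and so $\|eae\|\ge\|eTe\|\ge\kappa$. Choose a unit vector $\xi_\omega\in e_\omega\cH$ with $\langle a\xi_\omega,\xi_\omega\rangle\ge\kappa$.

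By convexity, $\mathcal S$ is directed by inclusion of supports. Fix an ultrafilter on $\mathcal S$ that contains all tails. Let $\cH_0$ be the space of weak limits, along this ultrafilter, of bounded families $\eta_\omega\in e_\omega\cH$. Expanding in orthonormal bases of the spaces $e_\omega\cH$ shows that $\dim\cH_0\le C^2/\kappa^2$. Since $a$ has finite rank, the weak limit of $(\xi_\omega)$ is nonzero. Every vector of $\cH_0$ is a multiple of a vector of $\mathcal D$.

Finally, suppose that $\mu\in L^1(\G)$ satisfies $\mu=\mu(\,\cdot\,s(\omega_0))$ for some $\omega_0\in\mathcal S$. By \eqref{eq:sub}, the operator $(\id\otimes\mu)(U)$ preserves $e_\omega\cH$ whenever $s(\omega)\ge s(\omega_0)$. So it preserves $\cH_0$. Such $\mu$ are dense in $L^1(\G)$, and hence $\cH_0$ is invariant.
\end{proof}

\begin{prop}\label{prop:wm}
{\rm(NFDS)} implies {\rm(sWM)}, and {\rm(NCAP)} implies {\rm(WM)}.
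\end{prop}

\begin{proof}
Suppose that (A) fails for a tame family $\zeta_1,\dots,\zeta_n$ and some $\e>0$. By \eqref{eq:trace} and the Cauchy--Schwarz inequality, $\Tr(a\Phi_\omega(a))\ge\e^2$ for all normal states $\omega$. By Lemma \ref{lem:tame}, Proposition \ref{prop:max} applies with $\mathcal S$ the set of all normal states. It gives a nonzero finite-dimensional invariant subspace $\cH_0$, so (NFDS) fails.

Suppose that (B) fails as well. When $\|\xi\|\le1$, the functionals in \eqref{eq:range} satisfy $\|\mu_i\|\le\|\zeta_i\|$. Thus, if $\eta,\eta'$ are convex combinations of vectors $\Phi_\omega(a)\xi$ with $\|\xi\|\le1$, then
\[
U_{\eta,\eta'}\in D(\tau_{i/2}),\qquad\|\tau_{i/2}(U_{\eta,\eta'})\|\le\e^{-1}\Bigl(\sum_i\|\zeta_i\|\Bigr)^2 .
\]
By (P3), the same holds for all $\eta,\eta'\in\mathcal D$. By (P2), the sub-representation on $\cH_0$ is admissible, so (NCAP) fails.
\end{proof}

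\begin{prop}\label{prop:pe}
{\rm(PE)} for $V=\overline U$ implies {\rm(NFDS)}.
\end{prop}

\begin{proof}
Let $Q$ be the projection onto a nonzero finite-dimensional invariant subspace, with orthonormal basis $(e_k)$. Put $\Xi:=\sum_k\cJ e_k\otimes e_k$. For $\zeta=\cJ\eta$ we have $(\zeta^*\otimes1)\Xi=Q\eta$ and $(1\otimes\xi^*)\Xi=\cJ Q\xi$. By \eqref{eq:coef}, equation \eqref{eq:inv} for $V=\overline U$ reads $U'_{Q\eta,\xi}=U'_{\eta,Q\xi}$. This holds by (P1).
\end{proof}

\subsection{Admissibility and invariant states}

The first step of the next proof is the usual averaging argument for amenability of co-representations; compare \cite{BT}.

\begin{prop}\label{prop:state}
Let $u\in M_n\otimes L^\infty(\G)$ be an irreducible unitary co-representation, and let $A$ be the $C^*$-algebra generated by its entries. Then $u$ is admissible if and only if $A$ has a two-sided invariant state. In that case there are states $\nu,\nu'$ of $M_n$ such that, for all $x\in M_n$,
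\begin{equation}\label{eq:nu}
(\nu\otimes\id)(u^*(x\otimes1)u)=\nu(x)1,\qquad(\nu'\otimes\id)(u(x\otimes1)u^*)=\nu'(x)1 .
\end{equation}
\end{prop}

\begin{proof}
If $u$ is admissible, then $A$ has a Haar state by (P2). Conversely, let $m$ be a two-sided invariant state of $A$. Put
\[
\nu(x):=(\tr\otimes m)(u^*(x\otimes1)u),\qquad\nu'(x):=(\tr\otimes m)(u(x\otimes1)u^*).
\]
Since $(\id\otimes\Delta)(u)=u_{12}u_{13}$, left invariance of $m$ gives the first identity in \eqref{eq:nu}, and right invariance gives the second.

Let $s,s'$ be the supports of $\nu,\nu'$. Taking $x=1-s$ and $x=1-s'$ in \eqref{eq:nu} gives
\[
((1-s)\otimes1)u(s\otimes1)=0,\qquad(s'\otimes1)u((1-s')\otimes1)=0 .
\]
By irreducibility, $s=s'=1$. So the density matrices $D,D'$ of $\nu,\nu'$ are invertible. Evaluated on matrix units, \eqref{eq:nu} becomes
\[
(u^{\mathrm t})^*D^{\mathrm t}u^{\mathrm t}=D^{\mathrm t},\qquad u^{\mathrm t}D'^{\mathrm t}(u^{\mathrm t})^*=D'^{\mathrm t}.
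\]
Hence $u^{\mathrm t}$ has a left and a right inverse.
\end{proof}

If $\G$ is amenable, Proposition \ref{prop:state} shows that (NCAP) implies (NFDS). The converse implication is trivial for every $\G$. Together with Theorem \ref{thm:V} and Propositions \ref{prop:wm} and \ref{prop:pe}, this proves parts (1)--(3) of Theorem \ref{thm:main}.

\section{Non-admissible co-representations}\label{sec:ex}

In this section tensor legs are permuted without comment, and operators are tensored with the identity on the legs on which they do not act.

\subsection{The data}

Let $K$ be a compact group, and let $\cL:=L^2(K)$ for the Haar probability measure. Put
\[
(\lambda_k\xi)(g)=\xi(k^{-1}g),\qquad(\rho_k\xi)(g)=\xi(gk),\qquad N:=\lambda(K)'',
\]
so that $N'=\rho(K)''$. Let $\Omega\in\cL$ be the constant function $1$. The projection onto $\C\Omega$ is $p=\int\lambda_k\,dk=\int\rho_k\,dk$, and it is central in $N$. For a unitary representation $v$ of $K$ on $H_v$, define a unitary on $H_v\otimes\cL=L^2(K,H_v)$ by $(F_v\xi)(g)=v(g)\xi(g)$. Then
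\begin{equation}\label{eq:fell}
F_v(1\otimes\lambda_k)F_v^*=v(k)\otimes\lambda_k,\qquad F_v(v(k)\otimes\rho_k)F_v^*=1\otimes\rho_k .
\end{equation}

Let $\Pi$ be a discrete quantum group, with $B:=\ell^\infty(\Pi)$ and co-multiplication $\Delta_\Pi$; see \cite{NT} for background. An \emph{object} is a unital normal representation $c$ of $B$ on a Hilbert space $H_c$ of any dimension. The product of objects is $cd:=(c\otimes d)\Delta_\Pi$, and the unit object $1$ is the co-unit. For $x\in B\vt B(\cK)$ we write $x_c:=(c\otimes\id)(x)$. The family $(x_c)$ is \emph{natural}, meaning that it commutes with intertwiners between objects.

Let $\Irr$ be a set of representatives of the irreducible objects, all of which are finite dimensional. The right Haar weight of $\Pi$ is $h(x)=\sum_{c\in\Irr}h_c(x_c)$, where
\[
h_c(y)=s_c^*(1\otimes y)s_c
\]
for a suitably normalized intertwiner $s_c:1\to\bar cc$, and $\bar c$ is the conjugate of $c$. Right invariance, in the form of \cite[Proposition 3.1]{KV}, says that for every positive $x\in B\vt B(\cK)$ and every object $d$,
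\begin{equation}\label{eq:haar}
\sum_{c\in\Irr}(h_c\otimes\id)(x_{cd})=1_{H_d}\otimes(h\otimes\id)(x).
\end{equation}
Both sides are elements of the extended positive cone.

We assume that $\hat K$ is a quantum subgroup of $\Pi$. That is, we are given a normal surjective $*$-homomorphism $r:B\to N$ that intertwines $\Delta_\Pi$ with $\Delta_N:\lambda_k\mapsto\lambda_k\otimes\lambda_k$. Every unitary representation $v$ of $K$ then defines an object, which we call a \emph{$K$-object}. Products and intertwiners of $K$-objects are the usual ones. The map $r$ itself is the $K$-object $\lambda$, with $H_r=\cL$.

The last ingredient is a unitary $Y\in B\vt B(\cL)$ such that
\begin{itemize}
\item[(Y1)] $Y_{cd}=Y_dY_c$ on $H_c\otimes H_d\otimes\cL$, for all objects $c,d$;
\item[(Y2)] $Y_v=F_v$ for every $K$-object $v$;
\item[(Y3)] $\alpha(a):=Y(1\otimes a)Y^*$ belongs to $B\vt N$ for every $a\in N$.
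\end{itemize}
Write $\alpha_c(a):=\alpha(a)_c$. Then $\alpha_{cd}=(\id\otimes\alpha_d)\alpha_c$, so $\alpha$ is an action of $\Pi$ on $N$. By \eqref{eq:fell}, it extends the translation action of $\hat K$: we have $\alpha_{vd}(\lambda_k)=v(k)\otimes\alpha_d(\lambda_k)$.

Define a unitary $Z_d$ on $\cL\otimes H_d\otimes\cL=L^2(K,H_d\otimes\cL)$ by
\[
(Z_d\xi)(g)=\alpha_d(\lambda_g)\xi(g).
\]
Applying \eqref{eq:fell} to the representation $\alpha_d\circ\lambda$ gives
\begin{equation}\label{eq:Z}
\alpha_{rd}(a)=Z_d(a\otimes1\otimes1)Z_d^*,\qquad\alpha_{crd}(a)=Z_d(\alpha_c(a)\otimes1\otimes1)Z_d^* .
\end{equation}

\subsection{The quantum group}

\begin{defn}
Let $M$ be the von Neumann algebra of all $m\in B\vt B(\cL)$ such that, for all objects $c$ and all $K$-objects $v$,
\[
\text{(L)}\quad m_{vc}=1_{H_v}\otimes m_c,\qquad\qquad\text{(R)}\quad m_{cv}=F_v\,m_c\,F_v^* .
\]
For $m\in M$, define $\Delta(m)\in B\vt B(\cL)\vt B\vt B(\cL)$ by
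\[
\Delta(m)_{c,d}:=Z_d^*\,m_{crd}\,Z_d\qquad\text{on }H_c\otimes\cL\otimes H_d\otimes\cL .
\]
Here the first copy of $\cL$ serves as $H_r$.
\end{defn}

\begin{thm}\label{thm:G}
$\G:=(M,\Delta)$ is a co-amenable LCQG. The map $m\mapsto m_1$ is a normal surjection onto $L^\infty(K)$ intertwining the co-multiplications, so $K$ is an open subgroup of $\G$.
\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{lem:co}
$\Delta$ is a co-multiplication on $M$.
\end{lem}

\begin{proof}
Clearly $\Delta$ is a unital normal $*$-homomorphism. Let $F_v^{(1)}$ and $F_v^{(2)}$ denote $F_v$ acting on $H_v$ together with the first, respectively the second, copy of $\cL$. By \eqref{eq:fell} and naturality, both $m_{cvrd}$ and $m_{crvd}$ equal $F_v^{(1)}m_{crd}F_v^{(1)*}$. Moreover,
\[
Z_{vd}=F_v^{(1)}Z_d=Z_dF_v^{(1)},\qquad Z_{dv}=F_v^{(2)}Z_dF_v^{(2)*}.
\]
Combining these identities with (L) and (R) for $m$, we obtain
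\begin{align*}
\Delta(m)_{vc,d}&=\Delta(m)_{c,d},&\Delta(m)_{cv,d}&=F_v^{(1)}\Delta(m)_{c,d}F_v^{(1)*},\\
\Delta(m)_{c,vd}&=\Delta(m)_{c,d},&\Delta(m)_{c,dv}&=F_v^{(2)}\Delta(m)_{c,d}F_v^{(2)*}.
\end{align*}
So all left and right slices of $\Delta(m)$ lie in $M$, whence $\Delta(m)\in M\vt M$.

Now work on $H_c\otimes\cL\otimes H_d\otimes\cL\otimes H_e\otimes\cL$, with $Z_d$ on legs $2,3,4$ and $Z_e$ on legs $4,5,6$. We have
\begin{align*}
(\Delta\otimes\id)\Delta(m)_{c,d,e}&=(Z_eZ_d)^*\,m_{crdre}\,(Z_eZ_d),\\
(\id\otimes\Delta)\Delta(m)_{c,d,e}&=(Z_{dre}Z_e)^*\,m_{crdre}\,(Z_{dre}Z_e).
\end{align*}
By \eqref{eq:Z}, $Z_{dre}=Z_eZ_dZ_e^*$. Hence the two expressions agree.
\end{proof}

\begin{lem}\label{lem:psi}
Let $P:=\alpha(p)$. Then $\psi(m):=(h\otimes\omega_{\Omega,\Omega})(PmP)$ is a right-invariant n.s.f.\ weight on $M$.
\end{lem}

\begin{proof}
It is clear that $\psi$ is a normal weight. For $m\in M^+$, put $x:=PmP$ and $E(m):=(h\otimes\id)(x)$.

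\emph{Step 1: $E(m)=\psi(m)1$.} Since $\lambda_kp=p$, the operator $x_c$ commutes with $\alpha_c(N)$. Thus $1\otimes x_c$ commutes with $\alpha_{\bar cc}(N)$. The operator $s_c\otimes1$ intertwines $a\in N$ with $\alpha_{\bar cc}(a)$. It follows that
\[
(h_c\otimes\id)(x_c)=(s_c^*\otimes1)(1\otimes x_c)(s_c\otimes1)
\]
commutes with $N$. Hence the spectral projections of $E(m)$ commute with $\lambda(K)$.

Next, (Y1), (Y2) and (R) give $x_{cv}=F_vx_cF_v^*$. By \eqref{eq:haar}, $1\otimes E(m)=F_v(1\otimes E(m))F_v^*$ for all $K$-objects $v$. So the spectral projections of $E(m)$ also commute with $L^\infty(K)$. As $\lambda(K)$ and $L^\infty(K)$ generate $B(\cL)$, the element $E(m)$ is a scalar in $[0,\infty]$. This scalar is $\psi(m)$.

\emph{Step 2: invariance.} Let $P_c$ act on the first two legs of $H_c\otimes\cL\otimes H_d\otimes\cL$. By \eqref{eq:Z}, $P_c=Z_d^*P_{crd}Z_d$, so
\[
P_c\,\Delta(m)_{c,d}\,P_c=Z_d^*\,x_{crd}\,Z_d .
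\]
Apply $h_c$ and sum over $c\in\Irr$. By \eqref{eq:haar} for the object $rd$ and by Step 1, the result is $\psi(m)1$. Applying $\omega_{\Omega,\Omega}$ to the first copy of $\cL$ yields $(\psi\otimes\id)\Delta(m)=\psi(m)1$.

\emph{Step 3: faithfulness.} If $\psi(m)=0$, then $E(m)=0$, and so $m^{1/2}P=0$. Evaluating at $vc$ and using (L), we get
\[
(1\otimes m_c^{1/2})\int v(k)\otimes\alpha_c(\lambda_k)\,dk=0 .
\]
Thus $m_c^{1/2}\alpha_c(\int f(k)\lambda_k\,dk)=0$ for every matrix coefficient $f$ of $K$. These integrals span a $\sigma$-weakly dense subspace of $N$, so $m_c=0$.

\emph{Step 4: semi-finiteness.} Call $c,c'\in\Irr$ equivalent if $c'$ is contained in $vc$ for some irreducible $K$-object $v$. By Frobenius reciprocity this is an equivalence relation. Let $z\in B$ be the central projection of the class of some $c_0$. Then $z_{vc}=1\otimes z_c$. Define a projection $\tilde z\in B\vt N$ by $\tilde z_c:=z_{cr}$. It satisfies (L), and it satisfies (R) by \eqref{eq:fell} and naturality. The projections $\tilde z\in M$ of the various classes sum to $1$. It therefore suffices to show that $\psi(\tilde z)<\infty$.

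The restriction of $\omega_{\Omega,\Omega}$ to $N$ is the character given by the trivial representation of $K$. Hence
\[
\psi(\tilde z)=\sum_{c\sim c_0}h_c(e_c),\qquad\text{where }e_c:=(\id\otimes\omega_{\Omega,\Omega})(P_c).
\]
Here $e_c$ is the projection onto the fixed vectors of the representation $\underline c:=(\id\otimes\omega_{\Omega,\Omega})\circ\alpha_c\circ\lambda$ of $K$ on $H_c$. Note that $\underline{vc_0}=v\otimes\underline{c_0}$. So if $c$ is contained in $vc_0$, with $v$ irreducible, and $e_c\ne0$, then $\bar v$ occurs in the finite-dimensional representation $\underline{c_0}$. This leaves finitely many $v$, and thus finitely many $c$.
\end{proof}

\begin{lem}\label{lem:phi}
$(M,\Delta)$ has a left-invariant n.s.f.\ weight.
\end{lem}

\begin{proof}
We show that reversing the co-multiplication gives another instance of the same construction. Let $\Pi^\flat$ be $B$ with the opposite co-multiplication. It has the same objects as $\Pi$, multiplied in the reverse order, and it still contains $\hat K$. Define a unitary $J$ on $\cL$ by $(J\xi)(g)=\xi(g^{-1})$, and put $Y^\flat:=JY^*J$.

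Then $Y^\flat$ satisfies (Y1) for $\Pi^\flat$. It satisfies (Y2) because $JF_v^*J=F_v$. Condition (Y3) for $Y$ says that $Y(1\otimes N)Y^*$ commutes with $1\otimes N'$. Equivalently, $Y^*(1\otimes N')Y$ commutes with $1\otimes N$. Since $JNJ=N'$, this is (Y3) for $Y^\flat$. Let $M^\flat,\Delta^\flat,Z^\flat$ be constructed from $(\Pi^\flat,Y^\flat)$.

For $m\in B\vt B(\cL)$ put $m^\flat:=JY^*mYJ$. We have $Y_{vc}=Y_cF_v$ and $Y_{cv}=F_vY_c$. Therefore (L) for $m$ is equivalent to $m^\flat_{vc}=F_vm^\flat_cF_v^*$, and (R) for $m$ is equivalent to $m^\flat_{cv}=m^\flat_c$. So $\flat$ is an isomorphism of $M$ onto $M^\flat$.

Number the legs of $H_c\otimes\cL\otimes H_d\otimes\cL$ by $1,2,3,4$. Then
\[
Y_{crd}=Y_{d,34}Y_{r,24}Y_{c,14},\qquad Z_d=Y_{d,34}Z_{1,24}Y_{d,34}^* .
\]
On functions of the variables $g,g'$ of legs $2,4$, the operators $Y_r$ and $Z_1$ are given by
\[
(Y_r\xi)(g,g')=\xi(g'^{-1}g,g'),\qquad(Z_1\xi)(g,g')=\xi(g,g^{-1}g').
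\]
Let $\Sigma$ be the flip of legs $2,4$. Both $J_4Y_r^*Z_1J_2J_4$ and $Z_1\Sigma$ send $\xi$ to the function $(g,g')\mapsto\xi(g^{-1}g',g)$, so they are equal. Now $((\flat\otimes\flat)\Delta(m))_{c,d}=S^*m^\flat_{crd}S$, where
\begin{align*}
S&=J_4\,Y_{crd}^*\,Z_d\,Y_{c,12}Y_{d,34}\,J_2J_4
=Y^\flat_{c,14}\,(J_4Y_r^*Z_1J_2J_4)\,Y^{\flat*}_{c,12}\\
&=Y^\flat_{c,14}\,Z_{1,24}\,Y^{\flat*}_{c,14}\,\Sigma=Z^\flat_c\,\Sigma ,
\end{align*}
and $Z_c^\flat$ acts on legs $2,1,4$. The object $crd$ is the product of $d,r,c$, in this order, for $\Pi^\flat$. Hence $Z_c^{\flat*}m^\flat_{crd}Z^\flat_c$ is $\Delta^\flat(m^\flat)_{d,c}$ placed on legs $3,2,1,4$. Conjugation by $\Sigma$ moves it to legs $3,4,1,2$.

Thus $\flat$ carries $\Delta$ to the opposite of $\Delta^\flat$. Composing $\flat$ with the weight that Lemma \ref{lem:psi} provides on $M^\flat$ gives the required weight on $M$.
\end{proof}

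\begin{proof}[Proof of Theorem \ref{thm:G}]
By the three lemmas, $\G$ is an LCQG. Conditions (L) and (R) for $c=1$ show that $1\otimes m_1$ commutes with every $F_v$, so $m_1\in L^\infty(K)$. Given $f\in L^\infty(K)$, put $m_c=1\otimes f$ if $c\in\Irr$ is a $K$-object, and $m_c=0$ for all other $c\in\Irr$. By Frobenius reciprocity this defines an element of $M$, and $m_1=f$.

By (L), $\Delta(m)_{1,d}$ is the function $g\mapsto\alpha_d(\lambda_g)^*m_d\,\alpha_d(\lambda_g)$. For $d=1$ this gives $\Delta(m)_{1,1}(g,g')=m_1(gg')$. Let $(f_\iota)$ be an approximate identity of $L^1(K)$ consisting of probability densities whose supports shrink to the identity. Put $\epsilon_\iota(m):=\int f_\iota m_1$. The formula for $\Delta(m)_{1,d}$ shows that $(\epsilon_\iota\otimes\id)\Delta(m)\to m$ $\sigma$-weakly. Suitable convex combinations of the $\epsilon_\iota$ then form a bounded left approximate identity of $L^1(\G)$.
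\end{proof}

\subsection{Extending representations of $K$}

Let $w$ be a unitary representation of $K$ on a finite-dimensional space $H$. Define $\gamma:N\to N\otimes B(H)$ by $\gamma(a):=F_w(a\otimes1)F_w^*$, so that $\gamma(\lambda_k)=\lambda_k\otimes w(k)$.

\begin{prop}\label{prop:ext}
Let $\widetilde Y\in B\vt B(\cL\otimes H)$ be a unitary with $\widetilde Y_{cd}=\widetilde Y_d\widetilde Y_c$ for all objects $c,d$. Put $\theta:=Y\widetilde Y^*$, and assume that
\begin{enumerate}
\item[(i)] $\theta_v=1$ for all $K$-objects $v$;
\item[(ii)] $\theta_c\in B(H_c)\vt N\otimes B(H)$ for all $c$;
\item[(iii)] $\widetilde Y_c(1\otimes\gamma(a))\widetilde Y_c^*=(\id\otimes\gamma)\alpha_c(a)$ for all $c$ and all $a\in N$.
\end{enumerate}
Then $u:=\theta F_w$ is a unitary in $M\otimes B(H)$ with $(\Delta\otimes\id)(u)=u_{13}u_{23}$ and $u_1=F_w$.
\end{prop}

\begin{proof}
By multiplicativity and (ii),
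\begin{equation}\label{eq:coc}
\theta_{cd}=Y_d\,\theta_c\,Y_d^*\,\theta_d=(\id\otimes\alpha_d\otimes\id)(\theta_c)\,\theta_d .
\end{equation}
With (i), this gives $\theta_{vc}=\theta_c$ and $\theta_{cv}=F_v\theta_cF_v^*$. Since $F_v$ commutes with $F_w$, the unitary $u$ satisfies (L) and (R). Also $u_1=F_w$ by (i). By (iii),
\[
u_d\,\alpha_d(\lambda_g)\,u_d^*=\theta_d\,(\id\otimes\gamma)(\alpha_d(\lambda_g))\,\theta_d^*=Y_d\,\gamma(\lambda_g)\,Y_d^*=\alpha_d(\lambda_g)\otimes w(g).
\]
Hence $\alpha_d(\lambda_g)^*u_d\,\alpha_d(\lambda_g)=w(g)u_d$.

Now work on $H_c\otimes\cL\otimes H_d\otimes\cL\otimes H$. The last identity says that $Z_d^*u_{d,345}Z_d=F_{w,25}u_{d,345}$. By \eqref{eq:coc} and \eqref{eq:Z}, $u_{crd}=Z_d\theta_{c,125}Z_d^*\,u_{d,345}$. Therefore
\[
Z_d^*\,u_{crd}\,Z_d=\theta_{c,125}F_{w,25}\,u_{d,345}=u_{c,125}\,u_{d,345}.\qedhere
\]
\end{proof}

\subsection{The example}

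Let $K=\SU(2)$ and fix $0<q<1$. We use the following facts about $\SU_q(2)$ \cite{Wo,NT}. It has exactly one irreducible representation in each dimension $n\ge1$, and its fusion rules are those of $\SU(2)$. The irreducible representation of dimension $n$ is self-conjugate and has quantum dimension
\[
[n]_q=q^{n-1}+q^{n-3}+\dots+q^{1-n}.
\]
Note that $[n]_q>n$ when $n\ge2$.

Let $\Pi_q$ be the discrete dual of $\SU_q(2)$. Both $\ell^\infty(\Pi_q)$ and $N$ are isomorphic to $\prod_{n\ge1}M_n$. We identify them, and write $\Delta_q$ for the resulting second co-multiplication on $N$. By uniqueness of the standard form, we may also identify $\ell^2(\Pi_q)$ with $\cL$. Let $Y^q$ be the adjoint of the left regular co-representation of $\Pi_q$. It satisfies (Y1) for $\Pi_q$, and $Y^q(1\otimes a)Y^{q*}=\Delta_q(a)$ for $a\in N$.

Let $\Pi:=\hat K*\Pi_q$ be the free product \cite{Wa}. It contains $\hat K$ and $\Pi_q$ as quantum subgroups. We call the objects coming from $\Pi_q$ \emph{$q$-objects}. Every irreducible object is contained in a product of $K$-objects and $q$-objects. A unitary satisfying (Y1) corresponds to a $*$-representation of the algebra $\mathrm{Pol}(\SU(2))*\mathrm{Pol}(\SU_q(2))$. It can therefore be prescribed independently on the two free factors.

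Let $Y$ be given by $F_v$ on $K$-objects $v$, and by $Y^q$ on $q$-objects. Condition (Y3) holds on these objects. It passes to products and subobjects, so it holds in general. Let $\G$ be the co-amenable LCQG of Theorem \ref{thm:G}. It is second countable, since $M$ has separable predual.

Fix $n\ge2$, and let $w$ be the irreducible representation of $K$ on $H=\C^n$. Write $\pi_n:N\to B(H)$ for the corresponding representation of $N$. Then $\gamma=(\id\otimes\pi_n)\Delta_N$, and we put $\gamma_q:=(\id\otimes\pi_n)\Delta_q$. Because the fusion rules agree, the components of $\gamma$ and $\gamma_q$ in each block of $N\otimes B(H)$ are equivalent representations of $N$. So there is a unitary $T\in N\otimes B(H)$ with
\[
\gamma(a)=T\gamma_q(a)T^*\qquad(a\in N).
\]

Let $\widetilde Y$ be given by $Y_v$ on $K$-objects $v$, and by $TY_cT^*$ on $q$-objects $c$. Conditions (i)--(iii) of Proposition \ref{prop:ext} are immediate on $K$-objects. For a $q$-object $c$ we have
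\begin{equation}\label{eq:theta}
\theta_c=(\alpha_c\otimes\id)(T)\,(1\otimes T^*),
\end{equation}
which gives (ii). Co-associativity of $\Delta_q$ gives $(\alpha_c\otimes\id)\gamma_q=(\id\otimes\gamma_q)\alpha_c$, and conjugating by $T$ yields (iii). Condition (ii) passes to products by \eqref{eq:coc}. Condition (iii) passes to products because $\alpha_{cd}=(\id\otimes\alpha_d)\alpha_c$. Both conditions pass to subobjects and direct sums.

Proposition \ref{prop:ext} now provides a unitary $u\in M\otimes B(H)$. Its flip is an $n$-dimensional unitary co-representation $U$ of $\G$. It is irreducible, because its restriction to $K$ is $w$.

\begin{prop}\label{prop:nonadm}
$U$ is not admissible.
\end{prop}

\begin{proof}
Suppose that it is. By Proposition \ref{prop:state}, there is a state $\nu'$ of $B(H)$ such that $(\id\otimes\nu')(u(1\otimes x)u^*)=\nu'(x)1$ for all $x$. Evaluating at the unit object shows that $\nu'$ is invariant under conjugation by $w(K)$. So $\nu'=\tr$, and for every object $c$,
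\begin{equation}\label{eq:trinv}
(\id\otimes\id\otimes\Tr)\bigl(u_c(1\otimes1\otimes x)u_c^*\bigr)=\Tr(x)1\qquad(x\in B(H)).
\end{equation}

By \eqref{eq:fell} and condition (ii), $u_c(\rho_k\otimes w(k))u_c^*=\rho_k\otimes1$. Hence
\[
u_c(\rho_k\otimes1)u_c^*=(\rho_k\otimes1)\,u_c(1\otimes w(k)^*)u_c^* .
\]
Take the partial trace over $H$, apply \eqref{eq:trinv}, and integrate over $k$. This gives
\begin{equation}\label{eq:key}
(\id\otimes\id\otimes\Tr)\bigl(u_c(1\otimes p\otimes1)u_c^*\bigr)=1\otimes\int\overline{\Tr w(k)}\,\rho_k\,dk=\frac1n\,1\otimes p_n ,
\end{equation}
where $p_n\in N$ is the central projection of the block $M_n$.

Let $c$ be the $q$-object $\pi_n$, and put $\widehat T:=(\alpha_c\otimes\id)(T)$. By \eqref{eq:theta},
\[
u_c(1\otimes p\otimes1)u_c^*=\theta_c(1\otimes\gamma(p))\theta_c^*=\widehat T\,(1\otimes\gamma_q(p))\,\widehat T^* .
\]
Thus \eqref{eq:key} is an identity in $B(H)\otimes N$. Multiply it by $\alpha_c(p)$, apply $\pi_n$ to the leg $N$, and take the trace.

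Under $\pi_n$, both $\alpha_c(p)$ and $\gamma_q(p)$ become $e:=(\pi_n\otimes\pi_n)\Delta_q(p)$. This is the rank-one projection onto the $\SU_q(2)$-invariant vectors in $H\otimes H$. Since $p$ is central in $N$, the operator $\alpha_c(p)\otimes1$ commutes with $\widehat T$. So $\widehat T$ cancels under the trace, and we obtain
\[
\Tr\bigl((e\otimes1)(1\otimes e)\bigr)=\frac1n\Tr(e)=\frac1n .
\]

On the other hand, the conjugate equations for $\SU_q(2)$ give the Temperley--Lieb relation
\[
(e\otimes1)(1\otimes e)(e\otimes1)=[n]_q^{-2}\,(e\otimes1).
\]
Taking traces, $\Tr((e\otimes1)(1\otimes e))=n[n]_q^{-2}$. Hence $[n]_q=n$, which is false.
\end{proof}

An irreducible non-admissible finite-dimensional co-representation satisfies (NCAP) and fails (NFDS). In view of parts (1) and (2), this proves part (4) of Theorem \ref{thm:main}.

\section{Applications}\label{sec:app}

The classical tensor product criterion for weak mixing does not survive verbatim.

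\begin{cor}
There is an LCQG with a two-dimensional unitary co-representation $U$ such that $\overline U\tp U$ is ergodic and the $C^*$-algebra generated by the entries of $U$ has no two-sided invariant state.
\end{cor}

\begin{proof}
Take $U$ from Proposition \ref{prop:nonadm} with $n=2$. The second assertion follows from Proposition \ref{prop:state}. Suppose that $\Upsilon\ne0$ is invariant under $\overline U\tp U$, and put $X\zeta:=((\cJ\zeta)^*\otimes1)\Upsilon$. By \eqref{eq:coef}, invariance says that $U(X\otimes1)=(X\otimes1)U'$, where $U'$ is bounded because $U$ is finite dimensional. The range of $X$ is invariant under $U$, so $X$ is invertible. Then $U'$ is invertible, and $U$ is admissible by (P2). This is a contradiction.
\end{proof}

For discrete quantum groups, amenable or not, the restriction to tame families can be dropped.

\begin{cor}\label{cor:finite}
Assume that $L^\infty(\G)$ is a finite von Neumann algebra; for instance, $\G$ may be discrete. Then $U$ satisfies {\rm(NFDS)} if and only if {\rm(A)} holds for all $\zeta_1,\dots,\zeta_n\in\cH$ and all $\e>0$.
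\end{cor}

\begin{proof}
The latter condition implies (sWM), and hence (NFDS). Conversely, if (A) fails, then hypothesis (i) of Proposition \ref{prop:max} holds by \eqref{eq:trace}. Let $\mathcal S$ be the set of normal tracial states. Their supports have supremum $1$. For $\omega\in\mathcal S$ the weight $\Tr\otimes\omega$ is a trace, so $\Phi_\omega$ preserves $\Tr$. Therefore $\|\Phi_\omega^k(a)\|_2^2\le\|a\|\Tr(a)$, and hypothesis (ii) holds too. So (NFDS) fails.
\end{proof}

\begin{rem}
The Jacobs--de Leeuw--Glicksberg theorem \cite[Theorem 3.1]{V} concerns amenable quantum groups. Its conclusion is a dichotomy, obtained by applying (WMa) to a co-representation that satisfies (NCAP). By Theorem \ref{thm:main}(3), this co-representation satisfies (sWMa). So the first alternative of the dichotomy, the vanishing of the means, always holds.
\end{rem}

\section{An open question}\label{sec:open}

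Theorem \ref{thm:main} decides every implication between the conditions of \cite{V}. Those conditions test only tame families, and we have removed this restriction only under the hypothesis of Corollary \ref{cor:finite}.

\begin{question}
Does {\rm(NFDS)} imply {\rm(A)} for arbitrary finite families of vectors, over every LCQG?
\end{question}

An infinite-dimensional irreducible $U$ for which $B(\cH)$ has a normal state invariant under all $\Phi_\omega$ would give a negative answer. De Commer \cite{DC} has shown that this phenomenon occurs for \emph{projective} representations of compact quantum groups.

\end{document}
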